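\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\S{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf A short proof of the sharp weighted Carleman and Huber inequalities on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\small{\bf Abstract:} We give a short proof of the sharp weighted Carleman inequality of Chen, Gui and Zhang in every dimension $n\geq2$, and we determine its extremal functions without assuming that they are bounded. The proof compares a subcritical maximizer with two families of its M\"obius deformations. It uses no previously known sharp extension or isoperimetric inequality, no rearrangement, no regularity theory for extremals and no moving spheres. The contractive Hardy--Bergman embedding in the disc and the weighted Huber inequality in even dimensions are recovered as consequences.

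\medskip
\noindent{\bf 2020 MSC:} 35A23, 31B10, 30H20}

\section{Introduction}

Write $\B^n$ for the unit ball of $\R^n$ and $\mu$ for the rotation invariant probability measure on $\S^{n-1}$. Carleman \cite{Carleman} showed that a subharmonic function $F$ in the disc with continuous boundary values $f$ obeys
\begin{equation}\label{Carleman}
\frac1\pi\int_{\B^2}e^{2F}\ud\xi\leq\Big(\int_{\S^1}e^f\ud\mu\Big)^2 .
\end{equation}
Huber \cite{Huber} proved that subharmonicity can be relaxed to $\gamma:=\int_{\B^2}(-\Delta F)^+<2\pi$, at the cost of a factor $(1-\gamma/2\pi)^{-1}$ on the right. Z.~Chen, Gui and Zhang \cite{CGZ} recently obtained weighted forms of both inequalities in higher dimensions. The purpose of this paper is to give an elementary proof of their results.

\subsection{The weighted Carleman inequality in higher dimensions}

For $\xi\in\B^n$, $\eta\in\S^{n-1}$ and a real function $f\in L^1(\S^{n-1})$, put
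\[
K_\xi(\eta)=\frac{1-|\xi|^2}{|\xi-\eta|^2},\qquad
Pf(\xi)=\int_{\S^{n-1}}K_\xi^{n-1}f\ud\mu .
\]
Thus $Pf$ is the hyperbolic harmonic extension of $f$. Define
\[
I(x)=\sum_{k=1}^{\infty}\frac{(1-\frac n2)_k}{(\frac n2)_k}\frac{x^k}{2k},\qquad
W(\xi)=(1-|\xi|^2)\,e^{2I(|\xi|^2)},
\]
where $(\cdot)_k$ is the rising factorial. Throughout, $\alpha>n-1$ is fixed and $\nu$ is the probability measure
\begin{equation}\label{nu}
\mathrm d\nu=\frac1Z\,W^\alpha\frac{\mathrm d\xi}{(1-|\xi|^2)^n}
=\frac1Z(1-|\xi|^2)^{\alpha-n}e^{2\alpha I(|\xi|^2)}\ud\xi .
\end{equation}
The parameter $\sigma$ of \cite{CGZ} is given by $\alpha=n/(2\sigma-1)$. Their range $\frac12<\sigma<\frac{2n-1}{2(n-1)}$ is exactly $\alpha>n-1$, and their measure is \eqref{nu}.

\begin{thmA}[{\cite[Theorem 1.1]{CGZ}}]
For $n\geq2$ and $f\in L^1(\S^{n-1})$,
\begin{equation}\label{main}
\|e^{Pf}\|_{L^\alpha(\B^n,\mathrm d\nu)}\leq\|e^f\|_{L^{n-1}(\S^{n-1},\mathrm d\mu)} .
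\end{equation}
The bounded functions giving equality are $f=\log K_a+c$, with $a\in\B^n$ and $c\in\R$.
\end{thmA}

Two routes to \eqref{main} are known, and each starts from another sharp inequality. The first is to pass to a limit in the extension inequalities that originate with Hang, Wang and Yan \cite{HWY}. S.~Chen \cite{Chen} did this for $\alpha=n$, and Tian \cite{Tian} studied uniqueness in that case by moving spheres. In \cite{CGZ} the limit is taken in Gluck's inequalities \cite{Gluck}, and the extremals are found by a regularity bootstrap followed by moving spheres.

The second route applies the isoperimetric inequality of hyperbolic space to level sets. It is due to Kulikov \cite{Kulikov} for $n=2$ and to Kalaj \cite{Kalaj} for general $n$; see also \cite{KNOT}. Kalaj's weight is $W^{n-1}$, so his Hardy--Bergman contraction contains \eqref{main} for bounded $f$. That method also handles more general functionals, which we do not consider.

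We prove the following slightly stronger form of Theorem A directly.

\begin{thm}\label{Thm1}
Let $n\geq2$ and $\alpha>n-1$. Then \eqref{main} holds for every $f\in L^1(\S^{n-1})$. Whenever its right-hand side is finite, equality holds if and only if $f=\log K_a+c$ almost everywhere for some $a\in\B^n$ and $c\in\R$.
\end{thm}

The argument is as follows. If the boundary exponent $n-1$ is raised to $p\in(n-1,\alpha)$, a maximizer $f$ exists by weak compactness. Let $\Psi_a$ be the M\"obius map recalled in Section \ref{Sec2}. The two competitors
\[
f+\log K_a\qquad\text{and}\qquad f\circ\Psi_a^{-1}
\]
give the same interior integral $A(a)$, but they have different boundary norms. So $A$ has two upper bounds that touch it at $a=0$. Comparing their gradients shows that $e^{pf}$ has center of mass zero, and the second bound then gives $\Delta A(0)\leq0$. But the spherical means of $e^{\alpha Pf}$ increase, and this forces $\Delta A(0)>0$ unless $f$ is constant. Letting $p\downarrow n-1$ proves \eqref{main}. The same computation at $p=n-1$ identifies the extremals.

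\begin{rem}
Several ideas here are borrowed. Normalizing a center of mass goes back to Hersch \cite{Hersch}. Combining this with a second variation summed over the coordinate directions is the method of Frank and Lieb \cite{FL}, and H.~Zhang \cite{Zhang} recently used a similar second variation for Wehrl-type inequalities on compact groups. Hang and Wang \cite{HW} replaced existence at the critical exponent by a subcritical approximation, in which the center of mass vanishes automatically. The identities in Lemma \ref{weight} and the Chebyshev argument in Lemma \ref{means} occur in \cite{CGZ}, where the latter serves only for the Huber inequality; both lemmas are proved below.

The new step is Proposition \ref{rigid}. There the sign of the second variation comes from subharmonicity, with no spectral computation. Moreover, the subcritical maximizers turn out to be exactly constant, so their convergence need not be studied.
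\end{rem}

For $n=2$ we have $I=0$ and $\mathrm d\nu=\frac{\alpha-1}{\pi}(1-|z|^2)^{\alpha-2}\ud z$. The norm of $L^q(\mathrm d\nu)$ on holomorphic functions is then that of the Bergman space $A^q_\alpha$, and Theorem \ref{Thm1} gives the following result of Kulikov \cite{Kulikov}; see also \cite[Theorem 1.2]{CGZ}.

\begin{thm}\label{Thm2}
If $\alpha>1$, $p>0$ and $F\in H^p(\B^2)$, then $\|F\|_{A^{p\alpha}_\alpha}\leq\|F\|_{H^p}$. Equality holds exactly for $F(z)=C(1-\bar az)^{-2/p}$ with $C\in\mathbb C$ and $a\in\B^2$.
\end{thm}

\subsection{The Huber inequality in higher dimensions}

Let $n=2m$. For $0\leq j\leq m-1$, let $T_j$ be the polynomial in $\Delta_{\S^{n-1}}$ such that $T_jY=\partial_r^jPY|_{\S^{n-1}}$ for all spherical harmonics $Y$; see Subsection \ref{Sec5.1}. The admissible class of \cite{CGZ} is
\[
\mathcal H_f=\big\{F\in C^n(\overline{\B^n}):\ \partial_r^jF|_{\S^{n-1}}=T_jf\ \text{ for }0\leq j\leq m-1\big\}.
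\]
Set
\[
k_n=2^{n-2}\Gamma(m)^2|\S^{n-1}|,\qquad g_m(r)=\frac12\int_{r^2}^1\frac{(1-s)^{m-1}}{s}\ud s .
\]

\begin{thm}[{\cite[Theorem 1.3]{CGZ}}]\label{Thm3}
Let $F\in\mathcal H_f$, put $\gamma=\int_{\B^n}((-\Delta)^mF)^+\ud\xi$, and assume that $\beta:=\alpha\gamma/k_n<n$. Then
\[
\|e^F\|_{L^\alpha(\B^n,\mathrm d\nu)}\leq M\,\|e^f\|_{L^{n-1}(\S^{n-1},\mathrm d\mu)},\qquad
M=\Big(\int_{\B^n}e^{\beta g_m(|\xi|)}\ud\nu\Big)^{1/\alpha},
\]
and for each such $\gamma$ the constant $M$ is optimal.
\end{thm}

Section \ref{Sec2} contains two lemmas, on conformal invariance and on spherical means. Inequality \eqref{main} is proved in Section \ref{Sec3}. Section \ref{Sec4} settles the case of equality and deduces Theorem \ref{Thm2}. Theorem \ref{Thm3} is deduced in Section \ref{Sec5}.

\section{Conformally invariant properties}\label{Sec2}

Integrals with respect to $\mu$ are over $\S^{n-1}$, and those with respect to $\nu$ are over $\B^n$. We write
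\[
\Lambda(f)=\int e^{\alpha Pf}\ud\nu .
\]

\subsection{M\"obius maps and the weight}

We use the following textbook facts \cite{Ahlfors,Stoll}. For $f\in L^1(\S^{n-1})$, the function $Pf$ is real analytic and solves
\begin{equation}\label{harm}
\operatorname{div}\big((1-|\xi|^2)^{2-n}\nabla Pf\big)=0 .
\end{equation}
Also $P1=1$, and $Pf(r\,\cdot)\to f$ in $L^1$ as $r\to1$. For $a\in\B^n$, let $[a,\xi]=1-2a\cdot\xi+|a|^2|\xi|^2$ and
\[
\Psi_a(\xi)=\frac{(1-|a|^2)(\xi-a)-|\xi-a|^2a}{[a,\xi]} .
\]
This M\"obius map of $\overline{\B^n}$ has inverse $\Psi_{-a}$ and sends $0$ to $-a$. It preserves the measure $(1-|\xi|^2)^{-n}\ud\xi$, its Jacobian on $\S^{n-1}$ is $K_a^{n-1}$, and
\[
1-|\Psi_a\xi|^2=\frac{(1-|a|^2)(1-|\xi|^2)}{[a,\xi]},\qquad
|\Psi_a\xi-\Psi_a\eta|^2=\frac{(1-|a|^2)^2|\xi-\eta|^2}{[a,\xi][a,\eta]} .
\]
Hence $|\Psi_a\xi|=|\Psi_\xi a|$ for $a,\xi\in\B^n$, and
\begin{equation}\label{cocycle}
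K_{\Psi_a\xi}(\Psi_a\eta)=K_\xi(\eta)/K_a(\eta)\qquad(\eta\in\S^{n-1}).
\end{equation}
A change of variables on the sphere now gives
\begin{equation}\label{equiv}
P(f\circ\Psi_a)=(Pf)\circ\Psi_a,\qquad\text{in particular}\qquad \int f\circ\Psi_{-a}\ud\mu=Pf(a).
\end{equation}

\begin{lem}\label{weight}
We have $W(\xi)\leq C(1-|\xi|^2)$, so the constant $Z$ in \eqref{nu} is finite. For $f\in L^1(\S^{n-1})$, the function $f_a:=f\circ\Psi_a+\log K_a$ satisfies
\begin{equation}\label{pointinv}
e^{Pf_a}\,W=(e^{Pf}\,W)\circ\Psi_a .
\end{equation}
Consequently
\begin{equation}\label{inv}
\Lambda(f_a)=\Lambda(f),\qquad \int e^{(n-1)f_a}\ud\mu=\int e^{(n-1)f}\ud\mu .
\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{logW}
\log W(\xi)=\int\log K_\xi\ud\mu .
\end{equation}
Write $\xi=r\omega$ with $|\omega|=1$, and let $\theta$ be the angle between $\omega$ and $\eta$. Then $\log|\xi-\eta|^2=-2\sum_{j\geq1}r^j\cos(j\theta)/j$, and the terms with odd $j$ have mean zero. Put $c_k=\int\cos(2k\theta)\ud\mu$. Under $\mu$, the density of $\theta$ is proportional to $\sin^{n-2}\theta$. Integrating the derivative of $\sin^{n-1}\theta\,\cos((2k+1)\theta)$ over $(0,\pi)$ gives $(k+\frac n2)c_{k+1}=(k+1-\frac n2)c_k$. Thus $c_k=(1-\frac n2)_k/(\frac n2)_k$ and $\int\log|\xi-\eta|^2\ud\mu=-2I(r^2)$, which is \eqref{logW}. Since $2|\xi-\eta|\geq|\omega-\eta|$ and $\log|\omega-\eta|$ is integrable, $I$ is bounded above. This is the stated bound on $W$.

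Now evaluate \eqref{logW} at the point $\Psi_\xi a$ and change variables by $\Psi_\xi$. By \eqref{cocycle},
\[
\log W(\Psi_a\xi)=\log W(\Psi_\xi a)=P(\log K_a)(\xi)-P(\log K_\xi)(\xi).
\]
Subtracting the case $a=0$ gives $\log W\circ\Psi_a-\log W=P(\log K_a)$. Together with \eqref{equiv}, this is \eqref{pointinv}. Both identities in \eqref{inv} follow by changing variables.
\end{proof}

\subsection{Spherical means}

\begin{lem}\label{means}
Let $f\in L^1(\S^{n-1})$ be nonconstant.
\begin{enumerate}
\item[(i)] If $\Phi\in C^2(\R)$ and $\Phi''>0$, then $N(r)=\int\Phi(Pf(r\omega))\ud\mu(\omega)$ is strictly increasing on $[0,1)$.
\item[(ii)] Let $\psi\in L^1(\mathrm d\nu)$ be radial, strictly increasing in $|\xi|$, and bounded near $\S^{n-1}$. If $\Lambda(f)<\infty$, then
\[
\int\psi\,e^{\alpha Pf}\ud\nu>\Lambda(f)\int\psi\ud\nu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{harm} and the divergence theorem,
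\[
|\S^{n-1}|\,r^{n-1}(1-r^2)^{2-n}N'(r)=\int_{|\xi|<r}(1-|\xi|^2)^{2-n}\,\Phi''(Pf)\,|\nabla Pf|^2\ud\xi .
\]
This is positive for $r>0$, because $Pf$ is real analytic and nonconstant. This proves (i). For (ii), take $\Phi(t)=e^{\alpha t}$ and let $\bar\nu$ be the distribution of $|\xi|$ under $\nu$. The difference of the two sides equals
\[
\frac12\iint\big(\psi(r)-\psi(s)\big)\big(N(r)-N(s)\big)\ud\bar\nu(r)\ud\bar\nu(s)>0 .\qedhere
\]
\end{proof}

\section{The subcritical approach}\label{Sec3}

Let $p\geq n-1$. We call $f\in L^1(\S^{n-1})$ a \emph{$p$-maximizer} if $\int e^{pf}\ud\mu=1$, $\Lambda(f)<\infty$, and
\begin{equation}\label{max}
\Lambda(h)\leq\Lambda(f)\Big(\int e^{ph}\ud\mu\Big)^{\alpha/p}\qquad\text{for all }h\in L^1(\S^{n-1}).
\end{equation}

\begin{lem}\label{exist}
If $n-1<p<\alpha$, then a $p$-maximizer exists.
\end{lem}

\begin{proof}
Let $S\geq\Lambda(0)=1$ be the supremum of $\Lambda(f)$ over all $f\in L^1$ with $\int e^{pf}\ud\mu\leq1$. For such $f$ and $|\xi|=r$, Jensen's inequality and the bound $K_\xi\leq2/(1-r)$ give
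\begin{equation}\label{point}
e^{pPf(\xi)}\leq P(e^{pf})(\xi)\leq\Big(\frac2{1-r}\Big)^{n-1}.
\end{equation}
Since $K_{r\omega}(\eta)=K_{r\eta}(\omega)$, the mean of $P(e^{pf})$ over $|\xi|=r$ is $\int e^{pf}\ud\mu\leq 1$. Therefore
\begin{equation}\label{dom}
\int e^{\alpha Pf(r\omega)}\ud\mu(\omega)\leq\Big(\frac2{1-r}\Big)^{(n-1)(\alpha/p-1)}.
\end{equation}
The right-hand side is integrable for $\mathrm d\bar\nu\leq C(1-r)^{\alpha-n}\ud r$, because
\[
\alpha-n-(n-1)\Big(\frac\alpha p-1\Big)=\alpha\Big(1-\frac{n-1}p\Big)-1>-1 .
\]
In particular $S<\infty$.

Take a maximizing sequence $f_j$ such that $u_j=e^{pf_j/2}$ converges weakly in $L^2$ to some $u\geq0$, and put $f=\frac2p\log u$. Then $\int e^{pf}\ud\mu\leq1$, so $f^+\in L^1$. For $\varepsilon>0$, concavity of the logarithm gives
\[
\log u_j\leq\log(u+\varepsilon)+\frac{u_j}{u+\varepsilon}-1 .
\]
Apply $P$, let $j\to\infty$, and then let $\varepsilon\downarrow0$. This yields $\limsup_jPf_j\leq Pf$ at every point of $\B^n$. We now use the reverse Fatou lemma twice: on each sphere $|\xi|=r$ with the bound \eqref{point}, and then in $r$ with the bound \eqref{dom}. The result is $\Lambda(f)\geq S$. In particular $Pf\not\equiv-\infty$, so $f\in L^1$ and $\Lambda(f)=S$. Since $\Lambda(h+c)=e^{\alpha c}\Lambda(h)$, it follows that $\int e^{pf}\ud\mu=1$ and that \eqref{max} holds.
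\end{proof}

\begin{pro}\label{rigid}
Let $f$ be a $p$-maximizer, and let $b=\int\eta\,e^{pf(\eta)}\ud\mu(\eta)$. If $p>n-1$, or if $p=n-1$ and $b=0$, then $f=0$.
\end{pro}

\begin{proof}
Since $(f\circ\Psi_{-a})_a=f+\log K_a$, the invariance \eqref{inv} allows us to define
\[
A(a):=\Lambda(f+\log K_a)=\Lambda(f\circ\Psi_{-a}).
\]
Put $B_q(a)=\int K_a^q\,e^{pf}\ud\mu$. Insert $h=f+\log K_a$ and $h=f\circ\Psi_{-a}$ in \eqref{max}, using \eqref{equiv} for the latter. We obtain
\begin{equation}\label{two}
A(a)\leq A(0)\,B_q(a)^{\alpha/p}\qquad\text{for }q=p\text{ and for }q=n-1,
\end{equation}
with equality at $a=0$.

For $|a|\leq\frac12$, the function $\log K_a(\eta)$ and each of its $a$-derivatives are bounded uniformly in $\eta$. The same is then true of $P(\log K_a)(\xi)$, uniformly in $\xi$. So $A$ and $B_q$ are smooth near $0$ and may be differentiated under the integral sign. At $a=0$ we have $\log K_a=0$ and
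\begin{equation}\label{der}
\nabla_a\log K_a(\eta)=2\eta,\qquad \Delta_a\log K_a(\eta)=-4(n-1),
\end{equation}
where $\Delta_a$ is the Euclidean Laplacian. Hence
\[
B_q(0)=1,\qquad\nabla B_q(0)=2qb,\qquad\Delta B_q(0)=4q(q-n+1).
\]

\textbf{Step 1}: $\Delta A(0)\leq0$. By \eqref{two}, $\nabla A(0)=\frac{2\alpha}{p}A(0)\,q\,b$ both for $q=p$ and for $q=n-1$. If $p>n-1$, this forces $b=0$. So in either case of the proposition, the gradient and the Laplacian of $B_{n-1}$ vanish at $0$. The same then holds for $B_{n-1}^{\alpha/p}$, and \eqref{two} gives $\Delta A(0)\leq0$.

\textbf{Step 2}: $\Delta A(0)>0$ unless $f$ is constant. Differentiating $A(a)=\int e^{\alpha P(\log K_a)}e^{\alpha Pf}\ud\nu$ and using \eqref{der}, we find
\begin{equation}\label{lap}
\Delta A(0)=4\alpha\int\psi\,e^{\alpha Pf}\ud\nu,\qquad\text{where}\quad\psi=\alpha\sum_{j=1}^n(P\eta_j)^2-(n-1).
\end{equation}
The function $\psi$ is bounded, and it is radial because $P$ commutes with rotations. It therefore equals its own spherical mean, which is strictly increasing by Lemma \ref{means}(i) with $\Phi(t)=t^2$. Formula \eqref{lap} did not use maximality, so it also applies with $0$ in place of $f$. In that case $A\equiv1$, and we conclude that $\int\psi\ud\nu=0$. Lemma \ref{means}(ii) now gives the claim.

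The two steps show that $f$ is constant, and the normalization gives $f=0$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{main}]
Let $n-1<p<\alpha$. By Lemma \ref{exist} and Proposition \ref{rigid}, the function $0$ is a $p$-maximizer. Given $f\in L^1$ with $\int e^{(n-1)f}\ud\mu<\infty$, take $h=\frac{n-1}pf$ in \eqref{max}:
\[
\int e^{\alpha\frac{n-1}{p}Pf}\ud\nu\leq\Big(\int e^{(n-1)f}\ud\mu\Big)^{\alpha/p}.
\]
Let $p\downarrow n-1$ and apply Fatou's lemma.
\end{proof}

\section{Classification of extremal functions and an application}\label{Sec4}

\subsection{Centering an extremal function}

\begin{proof}[Proof of the equality statement in Theorem \ref{Thm1}]
Constants give equality in \eqref{main}. By \eqref{inv}, so do the functions $\log K_a+c$.

Conversely, suppose that equality holds, and add a constant to $f$ so that $\int e^{(n-1)f}\ud\mu=1$. By \eqref{main} and \eqref{inv}, every $f_{-a}$ is an $(n-1)$-maximizer. Its center of mass is
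\[
X(a):=\int\eta\,e^{(n-1)f_{-a}(\eta)}\ud\mu(\eta)=\int\Psi_a(\eta)\,e^{(n-1)f(\eta)}\ud\mu(\eta).
\]
If $a\to a_0\in\S^{n-1}$, then $\Psi_a(\eta)=K_a(\eta)(\eta-a)-a\to-a_0$ for every $\eta\neq a_0$. By dominated convergence, $X$ extends continuously to $\overline{\B^n}$, with $X(a)=-a$ on the sphere. By Brouwer's theorem, $X(a)=0$ for some $a\in\B^n$. Proposition \ref{rigid} gives $f_{-a}=0$, that is, $f=-\log K_{-a}\circ\Psi_a$. This equals $\log K_a$, by \eqref{cocycle} with $\xi=0$.
\end{proof}

\subsection{The disc and Bergman spaces}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $F\not\equiv0$ have boundary function $F^*$, and put $f=p\log|F^*|$. It is classical \cite[Chapter 2]{Duren} that $f\in L^1$ and $|F|^p\leq e^{Pf}$. By Theorem \ref{Thm1},
\[
\int|F|^{p\alpha}\ud\nu\leq\Lambda(f)\leq\Big(\int e^f\ud\mu\Big)^\alpha=\|F\|_{H^p}^{p\alpha}.
\]
Equality holds throughout if and only if $|F|^p=e^{Pf}$ and $f=\log K_a+c$. This means that $|F(z)|^p$ is a constant multiple of $|1-\bar az|^{-2}$.
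\end{proof}

\section{The weighted Huber inequality}\label{Sec5}

Let $n=2m$. Once Theorem \ref{Thm1} is available, Theorem \ref{Thm3} follows by the reduction to a single pole used in \cite{CGZ} and modeled on \cite{Huber}. We include the details.

\subsection{Boundary conditions and the Green representation}\label{Sec5.1}

For a spherical harmonic $Y$ of degree $\ell$, one has $PY(r\omega)=R_\ell(r)Y(\omega)$ with
\[
R_\ell(r)=r^\ell\,\frac{{}_2F_1(\ell,1-m;\ell+m;r^2)}{{}_2F_1(\ell,1-m;\ell+m;1)};
\]
see \cite[Chapter 6]{Stoll}. The series terminates at degree at most $m-1$ in $r^2$, so $PY$ is a polynomial with $\Delta^mPY=0$. With $\lambda_\ell=\ell(\ell+n-2)$, equation \eqref{harm} reads
\[
r^2(1-r^2)R_\ell''+\big((n-1)r+(n-3)r^3\big)R_\ell'-\lambda_\ell(1-r^2)R_\ell=0 .
\]
For $1\leq j\leq m-1$, differentiate this $j-1$ times at $r=1$. The term of highest order is $2(n-j-1)R_\ell^{(j)}(1)$. By induction, $R_\ell^{(j)}(1)=p_j(\lambda_\ell)$ for a polynomial $p_j$ of degree at most $j/2$ that does not depend on $\ell$. Thus $T_0$ is the identity and $T_j=p_j(-\Delta_{\S^{n-1}})$. This recursion is the one that defines $T_j$ in \cite[Section 5.1]{CGZ}.

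By Boggio's formula \cite[Section 2.6]{GGS}, the Green function of $(-\Delta)^m$ in $\B^n$ with Dirichlet conditions is
\[
G(\xi,\zeta)=k_n^{-1}\int_1^{1/|\Psi_\zeta\xi|}(v^2-1)^{m-1}v^{1-n}\ud v=k_n^{-1}g_m(|\Psi_\zeta\xi|)\geq0 .
\]

\begin{lem}\label{Green}
If $F\in\mathcal H_f$, then $F=Pf+\int_{\B^n}G(\cdot,\zeta)\,(-\Delta)^mF(\zeta)\ud\zeta$.
\end{lem}

\begin{proof}
Let $H$ be $F$ minus the integral. Then $\Delta^mH=0$, and $\partial_r^jH=T_jf$ on $\S^{n-1}$ for $j\leq m-1$. Let $\Pi_\ell$ be the projection onto spherical harmonics of degree $\ell$, acting on each sphere $|\xi|=r$. It is a weighted average of the action of $O(n)$, so it commutes with $\Delta$, $\partial_r$, $T_j$ and $P$. Hence $\Pi_\ell H-P\Pi_\ell f$ is annihilated by $\Delta^m$ and has zero Dirichlet data, and so it vanishes. As this holds for all $\ell$, we get $H=Pf$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}

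If $\gamma=0$, then $F\leq Pf$ and $M=1$, so Theorem \ref{Thm1} gives the result. Let $\gamma>0$. The constant $M$ is finite, since $e^{\beta g_m(r)}\leq r^{-\beta}$ and $\beta<n$. Consider the probability measure $\mathrm d\rho=\gamma^{-1}((-\Delta)^mF)^+\ud\zeta$. By Lemma \ref{Green} and Jensen's inequality,
\[
\int e^{\alpha F}\ud\nu\leq\int_{\B^n}\Big(\int e^{\alpha Pf(\xi)}e^{\beta g_m(|\Psi_\zeta\xi|)}\ud\nu(\xi)\Big)\ud\rho(\zeta).
\]
In the inner integral, replace $\xi$ by $\Psi_{-\zeta}\xi$ and use \eqref{pointinv}. Then apply Lemma \ref{means}(ii) with $\psi=-e^{\beta g_m}$; if $f_{-\zeta}$ is constant, the inequality below is an equality. The inner integral becomes
\[
\int e^{\alpha Pf_{-\zeta}(\xi)}e^{\beta g_m(|\xi|)}\ud\nu(\xi)\leq M^\alpha\Lambda(f_{-\zeta})=M^\alpha\Lambda(f).
\]
The stated inequality now follows from \eqref{main}.

For optimality, take $f=0$ and $F_\varepsilon=\int G(\cdot,\zeta)\varphi_\varepsilon(\zeta)\ud\zeta$, where $\varphi_\varepsilon\geq0$ is smooth, has integral $\gamma$, and is supported in $\{|\zeta|<\varepsilon\}$. Then $F_\varepsilon\in\mathcal H_0$, and $\alpha F_\varepsilon(\xi)\to\beta g_m(|\xi|)$ for $\xi\neq0$ as $\varepsilon\to0$. By Fatou's lemma, $\liminf_{\varepsilon\to0}\|e^{F_\varepsilon}\|_{L^\alpha(\mathrm d\nu)}\geq M$. \qed

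\end{document}
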